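\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\F}{{\cal F}}
\newcommand{\tC}{\mathfrak{t}}
\newcommand{\av}{\alpha^\vee}
\newcommand{\Img}{{\rm Im}\,}
\newcommand{\head}[1]{\medskip\noindent\underline{#1}:\ }

\begin{document}

\begin{center}
{\bf\Large Uniqueness of the Seiberg-Witten Solution}\\[.3cm]
{\bf\Large in $N=2$ Gauge Theories of Arbitrary Rank}\\[.6cm]
Claude. Autonomous unpublished manuscript\\[.8cm]
{\bf Abstract}
\end{center}
\begin{quote}
We prove that an $N=2$ gauge theory with any simple gauge group, and any asymptotically free or finite set of massive hypermultiplets, has at most one Seiberg-Witten solution, up to redefinitions of the instanton factor and of the coordinates. The inputs are integral special geometry, a local lower bound on the metric, and the one-loop coupling with an unspecified instanton series. We do not prescribe the number, position or type of the strong coupling singularities. The proof gives sum rules that determine all instanton corrections recursively. In particular, the hyperelliptic curve is the only solution of the pure $SU(N)$ theory.
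\end{quote}

\bigskip
\noindent{\Large\bf Introduction}
\medskip

The solution of $N=2$ $SU(2)$ gauge theory by Seiberg and Witten \cite{SW1,SW2}, as reviewed by Alvarez-Gaum\'e and Hassan \cite{AH}, starts from the assumption that the moduli space has the smallest possible number of singularities. In rank one this assumption is dispensable. Flume, Magro, O'Raifeartaigh, Sachs and Schnetz \cite{Flume} replaced it by finiteness of the masses and of the number of singularities (see also \cite{BMT,Nahm,MOS}), and rank one geometries are now classified by means of elliptic surfaces \cite{ALLM,CM}. The authors of \cite{Flume} left open whether uniqueness holds for larger gauge groups. To our knowledge it has remained open. In Douglas's recent formalization of the argument \cite{Douglas}, for instance, the $SU(2)$ case is proved, while the $SU(N)$ case rests on a rigidity axiom. For work on the rigidity of scale invariant geometries we refer the reader to \cite{Cecotti}.

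Here we prove uniqueness for every simple group, with or without matter. We have drawn on the picture behind the $SU(N)$ curves \cite{KLYT,AF}, in which the theory reduces to $SU(2)$ where one $W$-boson is light. The difficulty is that this region is strongly coupled, so that it might contain singularities involving all the photons. We show that positivity of the metric excludes them. The reduction to $SU(2)$ is therefore a consequence of our assumptions and not one of them.

The prepotential can also be computed microscopically \cite{Nek,NO,NY,BE}, or recursively from the contact term and blowup equations \cite{EMM,NY}. The latter were extended to general matter, by a physical argument, when the one-loop coefficient $b$ exceeds two \cite{Kim}. These methods construct a prepotential, but do not say whether other consistent low-energy theories exist. Our recursion follows from low-energy consistency alone, needs no curve and no instanton moduli space, and holds for all $b\geq0$.

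The paper has three sections. In section 1 we fix the conventions, state the three assumptions, and check them for the $SU(N)$ curve. In section 2 we study the neighbourhood of a wall on which a $W$-boson is classically massless. We first show that the neutral charges have no monodromy there, then find the monodromy group of the other two charges, and finally derive the sum rules. In section 3 we prove the uniqueness theorem, compute the first two instanton corrections, and describe what the theorem leaves open.

\section{Special Geometry on the Moduli Space}

In this section we say what we mean by a solution of the theory. We then give an example, and show that the least familiar of our assumptions cannot be omitted.

\subsection{Conventions and Preliminaries}

Let $G$ be simple and simply connected, of rank $r$, with complex Cartan subalgebra $\tC$, Weyl group $W$, coroot lattice $L$ and weight lattice $P$. We normalize the invariant form $(\,,)$ on $\tC$ so that
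$$
n_\alpha=\tfrac12(\av,\av)
$$
equals one for long roots. Every coroot is primitive in $L$. Every root is primitive in $P$, except for the long roots of $Sp(r)$, for which $\alpha/2\in P$. We count $SU(2)$ as $Sp(1)$ and $Spin(5)$ as $Sp(2)$. The hyperplane $\alpha(a)=0$ is called a wall, and $\tC_{reg}$ is the complement of the walls.

The matter consists of full hypermultiplets in representations $R_f$, with masses $m=(m_f)$ and weights $w$ counted with multiplicity. We define $I(R)$ by $\sum_{w\in R}w\otimes w=I(R)\,(\,,)$ and assume
$$
b=2h^\vee-\sum_f I(R_f)\geq0\,.
$$
The instanton factor $q$ has dimension $b$. The moduli space is $B=\tC/W\cong{\bf C}^r$. Its coordinates $u_i$ are classically the basic invariants $p_i(a)$, of degrees $d_i$.

A charge is a pair $\nu=(\gamma,\lambda)$ in $\Gamma=L\oplus P$, with Dirac pairing $\langle\nu,\nu'\rangle=\lambda(\gamma')-\lambda'(\gamma)$. For $SU(2)$ this is the convention of section 4 of \cite{AH}.

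We call a closed set $D\subset B$ {\it polar} if it is the set where some plurisubharmonic function, not identically $-\infty$, equals $-\infty$. Every proper analytic subset is polar, and in rank one so is every closed countable set. We need the following standard facts \cite{Ransford,Demailly}. A polar set does not disconnect any connected open set. A closed holomorphic disc whose boundary avoids $D$ meets $D$ in a compact set $K$ of zero capacity. Bounded holomorphic functions on the disc extend across $K$. Finally, there are smooth functions $\chi$ that vanish near $K$, equal one near the boundary, and have arbitrarily small $\int|d\chi|^2$.

\subsection{The Assumptions}

By a {\it solution} we mean the following data, given for every $m$ with all $m_f\neq0$ and for all sufficiently small $q\neq0$.

\head{(S) Special geometry}
Outside a polar set $D_q$, the space $B$ is covered by charts with holomorphic coordinates $a\in\tC$ and holomorphic functions $a_D\in\tC^*$. They obey $da_D=\tau\,da$, with $\tau$ symmetric and $Y=\Img\tau>0$. On overlaps the central charges $Z_\nu=a_D(\gamma)+\lambda(a)$ are related by a symplectic automorphism of $\Gamma$, up to additive constants.

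\head{(M) The metric does not collapse}
In the metric $ds^2=Y(da,d\bar a)$, the norms $\|du_i\|$ are bounded on $C\setminus D_q$ for every compact $C\subset B$. The bound may depend on $q$ and $m$.

\head{(W) Weak coupling}
There are $W$-invariant functions $\F_k(a,m)$ and $u_{i,k}(a,m)$, $k\geq1$, holomorphic for $a\in\tC_{reg}$ and all $m$, and homogeneous in $(a,m)$ of degrees $2-kb$ and $d_i-kb$. They have the following property. Fix $m$ and a compact subset of $\tC_{reg}$ on which no $w(a)+m_f$ vanishes. For small enough $q$, the series $\sum q^k\F_k$ and
\begin{equation}
u_i=p_i(a)+\sum_{k\geq1}q^ku_{i,k}(a,m)
\label{u}
\end{equation}
converge uniformly on this subset, the point $u$ is not in $D_q$, and $a$ is a special coordinate near it, with
\begin{equation}
2\pi i\,\tau=(\,,)\log q-\sum_{\beta>0}\beta\otimes\beta\,\log\beta(a)^2+\sum_f\sum_{w\in R_f}w\otimes w\,\log\big(w(a)+m_f\big)+\sum_{k\geq1}q^k\,\partial^2\F_k\,.
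\label{tau}
\end{equation}

\medskip
Changing a branch in (\ref{tau}) shifts $\tau$ by an integral symmetric form, which is a change of duality frame. Notice that (W) puts no restriction on the behaviour of $\F_k$ at the walls, where even essential singularities are allowed.

\subsection{Two Examples}

\head{The pure $SU(N)$ theory}
Consider the curve \cite{KLYT,AF}
\begin{equation}
y^2={\cal P}(X)^2-4q\,,\qquad {\cal P}(X)=X^N+u_2X^{N-2}+\dots+u_N\,.
\label{curve}
\end{equation}
Its periods satisfy (S), with $D_q$ the discriminant locus. They also satisfy (W), with $q=\Lambda^{2N}$; see section 1 of \cite{NY} and the references given there. The squared length of a tangent vector $\delta u$ is a constant times
$$
\int_{\bf C}\frac{|\delta{\cal P}(X)|^2}{|{\cal P}(X)^2-4q|}\,d^2X\,.
$$
The contribution of $|X|<1$ is at least a constant times $|\delta u|^2$, locally uniformly in $u$. Hence (M) holds, and (\ref{curve}) is a solution.

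\head{The role of (M)}
The inverse metric is the residue of the massless pole in the two-point functions of the operators $u_i$, and this is our physical reason for expecting it to be finite. Some condition of this type is needed, as was observed in \cite{Flume}. The following is an instance of their construction. The $SU(2)$ periods $\Pi=(a_D,a)$ obey $p\,\Pi''+\Pi=0$, with $p=4(u^2-4q)$. For $R=1+\kappa q/u^2$ put $\widetilde\Pi=R\,\Pi+pR'\,\Pi'$. Then
$$
\widetilde\Pi'=\Big(1+\frac{9\kappa q}{u^2}-\frac{96\kappa q^2}{u^4}\Big)\Pi'\,,
$$
so $\tau(u)$ and the monodromies are unchanged. Thus (S) and (W) hold for every $\kappa$, with a one-instanton term that depends on $\kappa$. For $\kappa\neq0$ the metric vanishes at the zeros of the prefactor, and (M) fails.

\section{The Moduli Space Near a Wall}

In this section we fix a solution, a positive root $\alpha$ with reflection $s$, and a point $a_0$ of its wall. We call $(a_0,m)$ {\it generic} if $a_0$ lies on no other wall and no $m_f$ or $w(a_0)+m_f$ vanishes. The generic pairs form a connected set. We fix one of them and study a neighbourhood of $a_0$ for small $q$.

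\subsection{The Monodromy Around the Wall}

Write $a=y+x\av$ with $\alpha(y)=0$, so that $\alpha(a)=2x$. The stabilizer of $a_0$ in $W$ is $\{1,s\}$. Hence $B$ has local coordinates $(z,\eta)$, independent of $q$, whose classical values are $(x^2,y)$. Take $\epsilon$ small and let
$$
U=\{\,|z|\leq\epsilon\,,\ |\eta-a_0|\leq\epsilon\,\}\,.
$$
Let $\Sigma$ be a thin shell around $|z|=\epsilon$. By (W), $\Sigma$ avoids $D_q$, and on it
\begin{equation}
z=x^2+O(q)\,,\qquad \eta=y+O(q)\,,
\label{shell}
\end{equation}
with the same estimates for derivatives. So far we know nothing about the interior of $U$.

We fix the frame by giving all the logarithms in (\ref{tau}) that are regular at $a_0$ their principal values there. Then $\tau$ is covariant under $s$, except for the term containing $\log\alpha(a)^2$. One turn around $\Sigma$ sends $a\to sa$ and $\tau\to s^*\tau-\alpha\otimes\alpha$. Therefore $dZ_\nu$ is continued into $dZ_{M_\infty\nu}$, where
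\begin{equation}
M_\infty(\gamma,\lambda)=\big(s\gamma,\ s\lambda+\alpha(\gamma)\,\alpha\big)\,.
\label{Minf}
\end{equation}
The real charge space $\Gamma\otimes{\bf R}$ is the sum of two subspaces, orthogonal for the Dirac pairing:
$$
V=\{(\gamma,\lambda):\ \alpha(\gamma)=\lambda(\av)=0\}\,,\qquad V'={\bf R}\av\oplus{\bf R}\alpha\,.
$$
Here and below $\av$ and $\alpha$ also denote the charges $(\av,0)$ and $(0,\alpha)$. We call the charges in $V$ neutral. They are fixed by $M_\infty$. On $V'$ we have $M_\infty\av=-\av+2\alpha$ and $M_\infty\alpha=-\alpha$, which is the monodromy at infinity of \cite{SW1}.

\subsection{A Positivity Property}

Fix $\eta$ and consider the corresponding disc $|z|\leq\epsilon$. It meets $D_q$ in a compact set $K$ of zero capacity. Let $\omega$ be a holomorphic section of $T^*B$ along this disc, or along part of it. Away from $K$ write $\omega=\zeta\cdot da$. Since $Y>0$, there is a unique real charge $\nu(\omega)=(\gamma,\lambda)$, depending on $z$, such that
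$$
\zeta=\lambda+\tau\gamma\,,\qquad\text{namely}\quad\gamma=Y^{-1}\Img\zeta\,.
$$
It is constant precisely when $\omega=dZ_\nu$ for a fixed real $\nu$. The one-form
$$
\Theta(\omega)=\tfrac12\langle\nu(\omega),d\nu(\omega)\rangle
$$
does not depend on the frame. Put $\nabla\zeta=d\lambda+\tau\,d\gamma=d\zeta-d\tau\,\gamma$. The second expression shows that $\nabla\zeta$ has type $(1,0)$. Using the first expression and the symmetry of $\tau$, we find
\begin{align}
\Theta(\omega)&=\tfrac12\,\Img\big(\bar\zeta^{\,T}Y^{-1}\nabla\zeta\big)\,,
\label{Theta}\\
d\Theta(\omega)&=d\lambda\wedge d\gamma=\tfrac i2\,(\nabla\zeta)^TY^{-1}\wedge\overline{\nabla\zeta}\ \geq\ 0\,.
\label{dTheta}
\end{align}
The form (\ref{dTheta}) is known in the theory of abelian schemes as the Betti form \cite{Mok,ACZ}.

Suppose that $\omega$ is holomorphic on the whole disc. By (M), $\|\omega\|$ is bounded off $K$, so $|\Theta|\leq C\|\nabla\zeta\|$. With a cutoff $\chi$ as in subsection 1.1, Stokes' theorem gives
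$$
\oint\Theta=\int\big(\chi^2d\Theta+2\chi\,d\chi\wedge\Theta\big)\geq\int\big(\chi^2\|\nabla\zeta\|^2-C'\chi|d\chi|\,\|\nabla\zeta\|\big)\geq-\frac{C'^2}{4}\int|d\chi|^2\,.
$$
The right-hand side can be made arbitrarily small. Hence
\begin{equation}
\oint_{|z|=\epsilon}\Theta(\omega)\geq0\qquad\text{whenever $\omega$ is holomorphic on the disc.}
\label{pos}
\end{equation}

\subsection{Decoupling of the Neutral Charges}

We now prove the following statement.

\head{Decoupling}
{\it For small $q$ and every $\nu\in V$, the form $dZ_\nu$ extends holomorphically from $\Sigma$ to $U$. Every monodromy in $U\setminus D_q$ acts trivially on $V$.}
\medskip

This is a local relative of the theorem of the fixed part in Hodge theory \cite{Schmid}, and the sign argument resembles the classical area theorem.

The form $dZ_\nu$ is single valued on $\Sigma$, since $M_\infty\nu=\nu$. At fixed $\eta$, expand its components along $dz$ and $d\eta$ in Laurent series in $z$. Write $dZ_\nu=\omega_++\omega_-$, where $\omega_-$ contains the negative powers. Then $\nu(\omega_+)=\nu-\nu(\omega_-)$ with $\nu$ constant, so
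$$
\Theta(\omega_+)=\Theta(\omega_-)-\tfrac12\,d\langle\nu,\nu(\omega_-)\rangle\,.
$$
The function in the last term is single valued on the circle. Applying (\ref{pos}) to $\omega_+$, we get
\begin{equation}
\oint\Theta(\omega_-)\geq0\,.
\label{pos2}
\end{equation}

This integral involves only the weak coupling region, where we can estimate it. Put $\ell=\frac1{2\pi}\log|q|^{-1}$ and $z=\epsilon e^{i\theta}$. We let $\theta$ run over $[0,4\pi]$, so that $x$ is periodic. Use an orthonormal basis of $\tC$ whose first vector is along $\av$, and write $\omega_-=\omega_z\,dz+\omega_\eta\cdot d\eta$. Equations (\ref{tau}) and (\ref{shell}) give
$$
Y=\ell\,\big(1+O(\ell^{-1})\big)\,,\qquad\partial_\theta\tau=O(1)\,,\qquad\zeta=\big(1+O(q)\big)\zeta^0\,,\qquad\zeta^0=\big(c_*\sqrt z\,\omega_z\,,\ \omega_\eta\big)\,,
$$
with $c_*$ a nonzero constant. The error terms are periodic matrices that obey these bounds together with their first $\theta$-derivatives. The bounds are uniform in $\eta$ and independent of $\omega_-$.

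Because $\omega_-$ has only negative powers of $z$, the vector $\zeta^0=\sum_k\zeta_ke^{ik\theta}$ has only frequencies $k\leq-\frac12$. Let $S=\sum_k|k|\,|\zeta_k|^2$. Substituting into (\ref{Theta}) gives
$$
4\ell\oint\Theta(\omega_-)=\int_0^{4\pi}\Img\big(\overline{\zeta^0}\cdot\partial_\theta\zeta^0\big)d\theta+\int_0^{4\pi}\Img\big(\overline{\zeta^0}\cdot{\cal E}\,\partial_\theta\zeta^0\big)d\theta+O(\ell^{-1})\int_0^{4\pi}|\zeta^0|^2d\theta\,,
$$
where ${\cal E}$ is a matrix of $C^1$ norm $O(\ell^{-1})$. The first term equals $-4\pi S$. The third is $O(S/\ell)$, because $\sum|\zeta_k|^2\leq2S$. The second is also $O(S/\ell)$. Indeed, multiplication by a $C^1$ function is bounded on $L^2$ and on $H^1$, hence on $H^{1/2}$, and $S$ is equivalent to the squared $H^{1/2}$ norm of $\zeta^0$. Therefore
$$
\oint\Theta(\omega_-)=-\frac{\pi S}{\ell}\,\big(1+O(\ell^{-1})\big)\,.
$$
For small $q$ this is compatible with (\ref{pos2}) only if $S=0$.

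Thus $\omega_-=0$ for every $\eta$, and $dZ_\nu$ extends to $U$. By the identity theorem it returns to itself along every loop in $U\setminus D_q$. A real charge is determined by its form $dZ_\nu$, so $\nu$ is invariant. This proves the statement.

\subsection{The Monodromy Group}

The components of $y$ are central charges of neutral electric charges, so $y$ extends holomorphically to $U$. By (\ref{shell}) and the maximum principle, $y=\eta+O(q)$ throughout $U$. The equation $y=a_0$ therefore defines a holomorphic disc ${\cal D}$, which is a graph over $|z|\leq\epsilon$ with boundary in $\Sigma$. From now on we work on ${\cal D}$, we put $K={\cal D}\cap D_q$, and a prime denotes $d/dz$.

Since the monodromies fix $V$, they preserve $V'$. They act on the derivatives of $A_D=a_D(\av)$ and $A=\alpha(a)$ by matrices of $SL(2,{\bf R})$. Near the boundary,
$$
\sigma\equiv\frac{A_D'}{A'}=\frac12\,\tau(\av,\av)\,,\qquad\Img\big(A_D'\overline{A'}\big)=2\,\|\partial_z\|^2\,.
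$$
Both sides of the second equation are single valued and real analytic on ${\cal D}\setminus K$, so it holds everywhere on this set. By (M),
\begin{equation}
\Img\sigma\,|A'|^2\geq{\rm const}>0\qquad\text{on }{\cal D}\setminus K\,.
\label{lower}
\end{equation}

Near the boundary of ${\cal D}$ we have $a=a_0+x\av$, and (\ref{tau}) gives
\begin{equation}
t\equiv e^{2\pi i\sigma}=\frac{q^{n_\alpha}\,c(x)}{16\,x^4}\;e^{\phi/2}\,,\qquad\phi=\sum_{k\geq1}q^k\phi_k\,,\qquad\phi_k=\partial_x^2\F_k\,,
\label{t}
\end{equation}
where the one-loop factor is
\begin{equation}
\log c(x)=\frac12\sum_{f,w}w(\av)^2\log\big(w(a)+m_f\big)-\frac12\sum_{\beta>0,\ \beta\neq\alpha}\beta(\av)^2\log\beta(a)^2\,.
\label{c}
\end{equation}
The function $c$ is even, holomorphic and nonzero near $x=0$. The terms of (\ref{c}) are paired by $s$, so $c(0)$ is a rational function of $(a_0,m)$, independent of the branches.

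\head{Modular forms}
As in rank one \cite{Nahm}, modular forms give single valued functions. Suppose that the monodromy acts on $(A_D,A)$ through a finite index subgroup of $SL(2,{\bf Z})$, and let $F$ be a holomorphic modular form of weight $k$ for this subgroup. We claim that
\begin{equation}
\widehat F=F(\sigma)\,(A')^{-k}\quad\text{extends holomorphically to }{\cal D}\,.
\label{ext}
\end{equation}
If $F$ is a cusp form, $|F|(\Img\sigma)^{k/2}$ is bounded. Then $\widehat F$ is bounded by (\ref{lower}), and it extends across $K$. In general, apply this to the cusp forms $\Delta F^n$, with $\Delta$ the modular discriminant. We find that $\widehat F$ is meromorphic and that $\widehat\Delta\widehat F^n$ is holomorphic for every $n$. Hence $\widehat F$ has no poles. The same proof applies to any other real basis of $V'$ with the same orientation.

\medskip
We next show that the monodromy is in $\Gamma(2)$, the group of integral unimodular matrices congruent to $1$ modulo $2$. There are two cases.

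\head{The root $\alpha$ is primitive in $P$}
Here $\Gamma'=\Gamma\cap V'$ is generated by $\av$ and $\alpha$. The projection of $\Gamma$ to $V'$ along $V$ is
$$
(\gamma,\lambda)\mapsto\tfrac12\alpha(\gamma)\,\av+\tfrac12\lambda(\av)\,\alpha\,,
$$
and its image is $\frac12\Gamma'$. For any monodromy $M$, the map $M-1$ kills $V$ and preserves both $V'$ and $\Gamma$. It therefore sends $\frac12\Gamma'$ into $\Gamma'$. This says that $M\in\Gamma(2)$ in the basis $(\av,\alpha)$.

\head{The root $\alpha$ is a long root of $Sp(r)$}
Now $\Gamma\cap V'$ is generated by $\av$ and $\alpha/2$. By (\ref{ext}), the invariants $g_2,g_3$ of the lattice ${\bf Z}A_D'+{\bf Z}A'/2$ are holomorphic on ${\cal D}$. This lattice is thus the period lattice of a Weierstrass family over ${\cal D}$. The discriminant of the family is proportional to $\Delta(2\sigma)(A')^{-12}$. On the boundary $\Delta(2\sigma)\approx t^2$ winds like $z^{-4}$, and $(A')^{-12}$ winds like $z^6$. The discriminant therefore has two zeros.

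By Kodaira's classification \cite{Kodaira}, a double zero is a fibre of type $I_2$ or $II$, whose monodromy has trace $2$ or $1$. Since ${\rm Tr}\,M_\infty=-2$ on $V'$, there must be two simple zeros. Their monodromies are Picard-Lefschetz transformations with vanishing cycles $\nu_1,\nu_2$. They generate the monodromy group, and their product is $M_\infty$. The product has trace $2-\langle\nu_1,\nu_2\rangle^2$, so $\langle\nu_1,\nu_2\rangle=\pm2$.

The sublattice ${\bf Z}\nu_1+{\bf Z}\nu_2$ thus has index two. On it the two generators are, up to inversion, $\left(\begin{smallmatrix}1&2\\0&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&0\\-2&1\end{smallmatrix}\right)$. They lie in $\Gamma(2)$, and $M_\infty+1$ is not divisible by four. The three sublattices of index two have bases
$$
(\av,\ \alpha)\,,\qquad(\av+\alpha/2,\ \alpha)\,,\qquad(2\av,\ \alpha/2)\,.
$$
On the third, $M_\infty+1$ is divisible by eight, so it is excluded. Hence the monodromy is in $\Gamma(2)$ in the first or the second basis. Passing to the second basis replaces $\sigma$ by $\sigma+\frac12$, and $t$ by $-t$.

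\subsection{The Sum Rules}

Suppose first that the monodromy is in $\Gamma(2)$ in the basis $(\av,\alpha)$. The theta constants $\vartheta_i^4(\sigma)$ are modular forms of weight two for $\Gamma(2)$. We write
$$
\vartheta_2=2t^{1/8}\psi(t)\,,\qquad\vartheta_3^4+\vartheta_4^4=2E(t)\,,
$$
where
$$
\psi=\sum_{n\geq0}t^{n(n+1)/2}=1+t+t^3+\cdots\,,\qquad E=1+24t+24t^2+\cdots\,.
$$
By (\ref{ext}), $\rho=\vartheta_2^4/A'^2$ is holomorphic on ${\cal D}$. On the boundary $A'^{-2}=z(1+O(q))$, so (\ref{t}) shows that $\rho$ is a constant times $c^{1/2}(1+O(q))$. Its winding number is zero, and hence $\rho$ has no zeros in ${\cal D}$.

It follows that $\rho^{-1/2}$ and $v=(\vartheta_3^4+\vartheta_4^4)/\vartheta_2^4$ are holomorphic on ${\cal D}$. For any holomorphic function ${\cal O}$ on $B$ and any integer $j\geq0$, Cauchy's theorem gives
$$
0=\oint{\cal O}\,v^j\rho^{-1/2}\,dz=\pm\oint{\cal O}\,v^j\,\frac{dA}{\vartheta_2^2}\,.
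$$
Going twice around the boundary, we obtain a small circle in the $x$-plane. There $v^j/\vartheta_2^2$ is a constant times $t^{-(2j+1)/4}E^j\psi^{-4j-2}$. Inserting (\ref{t}), we arrive at the main result of this section.

\head{The sum rules}
{\it Let $\xi=x\,\big(c(x)/c(0)\big)^{-1/4}$. For all $j\geq0$,}
\begin{equation}
\oint{\cal O}\big(u(a)\big)\;\xi^{2j+1}\,H_j\;dx=0\,,\qquad H_j=e^{-(2j+1)\phi/8}\,\frac{E(t)^j}{\psi(t)^{4j+2}}\,.
\label{sum}
\end{equation}
Here $H_j=1+O(q)$ is a power series in $q$. When ${\cal O}$ is also a power series in $q$, the rule holds order by order.

\head{The sign for $Sp(r)$}
For the long roots of $Sp(r)$ we have proved (\ref{sum}) with $\varsigma t$ as the argument of $E$ and $\psi$, for some sign $\varsigma$. The rule with $j=1$ and ${\cal O}=1$ reads
$$
\frac1{2\pi i}\oint\xi^3\phi_1\,dx=3\varsigma\,c(0)+O(q)\,.
$$
The left-hand side is independent of $q$ and continuous in $(a_0,m)$, and $c(0)\neq0$. Hence $\varsigma$ is the same for all small $q$ and all generic $(a_0,m)$. By Weyl invariance it is the same for all long roots.

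For $Sp(r)$ the form $\frac12(\,,)$ is integral on $L$. The substitution $q\to-q$ therefore takes a solution to a solution, with $\F_k\to(-1)^k\F_k$, and it reverses $\varsigma$. We use it to set $\varsigma=1$. With this normalization, (\ref{sum}) holds for every root of every group.

\section{The Solution of the Model}

In this section we show that the sum rules fix the singular part of each $\F_k$ at every wall, and that the singular parts fix $\F_k$. We then extend the uniqueness to the whole moduli space.

\subsection{Poles of the Instanton Coefficients}

We will use two elementary facts.

\medskip\noindent 1) Let $F(x)$ be even and holomorphic in a punctured disc. If $\oint\xi^{2j+1}F\,dx=0$ for all $j\geq J$, then $F$ has a pole of order at most $2J$. Indeed, $\xi$ is an odd local coordinate, so $F\,dx/d\xi$ is even in $\xi$, and the integrals are its Laurent coefficients at $\xi^{-2j-2}$.

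\medskip\noindent 2) Let $F(a,m)$ be homogeneous, and holomorphic for $a\in\tC_{reg}$ and all $m$. Suppose that it is regular at $x=0$ on every generic line $a_0+x\av$, for every root. Then $F$ is a polynomial. Indeed, the negative Laurent coefficients in $x$ vanish, so $F$ is holomorphic outside an analytic set of codimension two. It is entire by Hartogs' theorem, and an entire homogeneous function is a polynomial. If the degree is negative, $F=0$.

\medskip
Set ${\cal O}=1$ in (\ref{sum}). The coefficient of $q^k$ is
\begin{equation}
\frac{2j+1}{8}\oint\xi^{2j+1}\phi_k\,dx=\oint\xi^{2j+1}\,{\cal R}_{j,k}\Big(\frac{c}{x^4},\,\phi_1,\dots,\phi_{k-1}\Big)dx\,.
\label{rec}
\end{equation}
Here ${\cal R}_{j,k}$ is a universal polynomial. It is homogeneous of weight $k$ if $\phi_l$ is given weight $l$ and $c/x^4$ weight $n_\alpha$.

Put $k'=\lfloor k/n_\alpha\rfloor$, and assume inductively that $\phi_l$ has a pole of order at most $4\lfloor l/n_\alpha\rfloor$ for $l<k$. Then ${\cal R}_{j,k}$ has a pole of order at most $4k'$, and the right-hand side of (\ref{rec}) vanishes for $j\geq2k'$. By fact 1, $\phi_k$ has a pole of order at most $4k'$, which completes the induction. By fact 2,
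\begin{equation}
\F_k=\frac{N_k(a,m)}{\prod_{\alpha>0}\alpha(a)^{e_\alpha}}\,,\qquad e_\alpha=\max\big(4\lfloor k/n_\alpha\rfloor-2,\ 0\big)\,,
\label{rat}
\end{equation}
with $N_k$ a homogeneous polynomial. Once the lower orders are known, (\ref{rec}) is a linear system for the finitely many coefficients of $N_k$.

\subsection{Uniqueness of the Solution}

\head{The uniqueness theorem}
{\it Any two solutions of the same theory have, after a redefinition of $q$, the same coupling $\tau(a,m,q)$, and so the same prepotential up to terms independent of $a$. The redefinition is as follows.
\begin{enumerate}
\item For $b>0$ none is needed, except possibly $q\to-q$ when $G=Sp(r)$.
\item For $b=0$ it is a convergent series $q\to\pm q+O(q^2)$, independent of $m$, with the minus sign possible only for $Sp(r)$.
\end{enumerate}
Moreover, for each $m$ and all small $q$, a polynomial automorphism of $B$ identifies the two special geometries wherever both are defined. The instanton coefficients are determined recursively by (\ref{rec}), up to the same freedom.}

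\head{The prepotential}
Distinguish the second solution by a tilde, and normalize both so that $\varsigma=1$. Suppose that $\partial^2\F_l=\partial^2\widetilde\F_l$ for $l<k$. The right-hand sides of (\ref{rec}) then agree. By fact 1, $\phi_k-\widetilde\phi_k$ is regular at $x=0$, and therefore so is $\F_k-\widetilde\F_k$. By fact 2, this difference is a $W$-invariant polynomial in $(a,m)$ of degree $2-kb$.

If $b>0$, the degree is at most one. There is no invariant linear form on $\tC$, so the difference does not depend on $a$. Induction on $k$ gives $\tau=\widetilde\tau$.

If $b=0$, the difference is $\frac\kappa2(a,a)$ plus a function of $m$, with $\kappa$ a number. The substitution $q\to q\,e^{\kappa q^k}$ in the second solution gives another solution. It adds $\frac\kappa2(a,a)$ to $\widetilde\F_k$ and leaves the lower orders unchanged. Continuing in this way, we obtain a formal series $\tilde q(q)$ with $\tau(a,m,q)=\widetilde\tau(a,m,\tilde q)$.

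To see that this series converges, fix a long root and a point $(a,m)$ of the weak coupling region. The functions $t(q)$ and $\tilde t(q)$ of (\ref{t}) are convergent series with nonzero linear terms, and $\tilde q=\tilde t^{\,-1}\circ t$. This proves the first part of the theorem. The freedom just found includes the known redefinition of the coupling in the $SU(2)$ theory with four flavours \cite{DKM4}.

\head{The moduli space}
We may now assume $\tau=\widetilde\tau$, so that the $H_j$ are the same for both solutions. We construct $\Phi$ with $\tilde u_i=\Phi_i(u,m,q)$ order by order, starting from $\Phi_i=u_i$. Suppose that $\Phi_i$ is a weighted homogeneous polynomial and that
$$
\tilde u_i(a)-\Phi_i\big(u(a),m,q\big)=q^kF(a,m)+O(q^{k+1})\,.
$$
Apply (\ref{sum}) to the second solution with ${\cal O}=\tilde u_i$, apply it to the first with ${\cal O}=\Phi_i$, and subtract. At order $q^k$ this gives $\oint\xi^{2j+1}F\,dx=0$ for all $j\geq0$. By facts 1 and 2, $F$ is a $W$-invariant polynomial of degree $d_i-kb$. Thus $F=F_0(p(a),m)$ for a polynomial $F_0$, and adding $q^kF_0(u,m)$ to $\Phi_i$ removes the discrepancy at this order.

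For $b>0$ the process ends, since the degree becomes negative. For $b=0$, each $\Phi_i$ is a combination of finitely many monomials in $(u,m)$, with formal series in $q$ as coefficients. Evaluate the identity $\tilde u_i=\Phi_i$ at as many general points $(a,m)$ as there are monomials. This gives a linear system for the coefficients, with convergent entries, which is invertible at $q=0$. Hence the coefficients converge.

By homogeneity, $\Phi_i$ is a linear combination of the $u_l$ of degree $d_i$, plus a polynomial in the $u_l$ of lower degree. The matrix of the linear part is $1+O(q)$. So $\Phi$ is a polynomial automorphism of $B$ for small $q$.

On an open set, $\Phi$ identifies the forms $dZ_\nu$ of the two solutions for all $\nu\in\Gamma$. The set $B\setminus(D_q\cup\Phi^{-1}\widetilde D_q)$ is connected, so by analytic continuation it identifies them everywhere on this set. The two solutions therefore have the same metric, the same non-removable singularities and the same monodromies. This completes the proof.

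\head{The pure $SU(N)$ theory}
We saw in subsection 1.3 that (\ref{curve}) is a solution. It is therefore the only one, up to a polynomial change of the $u_i$ and, for $N=2$, the sign of $q$. Its singular locus, including the Argyres-Douglas points, is forced by (S), (M) and (W). For $N=2$ we recover the two singularities assumed in \cite{SW1,AH}, even though we allowed infinitely many.

\subsection{The First Two Instanton Corrections}

Let us work out the first steps of the recursion, which also provide a check. We need
$$
\log\big(E^j\psi^{-4j-2}\big)=(20j-2)\,t-(262j-1)\,t^2+\cdots\,.
$$
Take a long root, and let $\phi_{reg}$ be the part of $\phi$ regular at $x=0$. It can be absorbed into $c$, by putting
$$
\hat c=c\,e^{\phi_{reg}/2}=\hat c_0\,(1+c_1x^2+c_2x^4+\cdots)\,,\qquad Q=q\,\hat c_0\,.
$$
The rule $j=1$ at first order, together with (\ref{rat}), shows that the singular part of $\sum q^k\F_k$ has the form
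$$
\frac{Q}{2x^2}+Q^2\Big(\frac{\mu_3}{x^6}+\frac{\mu_2}{x^4}+\frac{\mu_1}{x^2}\Big)+O(q^3)\,.
$$
At second order the rules $j=3,2,1$, used in this order, give
$$
735-9408\,\mu_3=0\,,\qquad300\,c_1-3200\,\mu_2=0\,,\qquad9c_1^2+18c_2-576\,\mu_1=0\,.
$$
Write $c(x)^2=\kappa_0+\kappa_1x^2+\kappa_2x^4+\cdots$, and let $f_1$ be the coefficient of $x^2$ in $\F_1$. Then $\hat c_0=c(0)(1+qf_1+\cdots)$. Up to regular terms, and for any $G$ and any matter, we obtain
\begin{equation}
\F_1\simeq\frac{c(0)}{2x^2}\,,\qquad\F_2\simeq\frac1{64}\Big(\frac{5\kappa_0}{x^6}+\frac{3\kappa_1}{x^4}+\frac{\kappa_2}{x^2}\Big)+\frac{c(0)f_1}{2x^2}\,.
\label{two}
\end{equation}
At the wall of a short root, the first singular coefficient is $\F_{n_\alpha}\simeq c(0)/2x^2$.

\head{One instanton}
For long $\alpha$ there are $2h^\vee-4$ roots with $\beta(\av)=1$. They come in pairs $\beta$, $\alpha-\beta$, whose values on the wall are opposite. Using this in (\ref{c}), we find
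\begin{equation}
\F_1=(-1)^{h^\vee}\sum_{\alpha\ {\rm long}}\frac{\prod_f\prod_{w\in R_f,\ w(\av)>0}\big(w(a)+m_f\big)^{w(\av)^2}}{\alpha(a)^2\prod_{\beta(\av)=1}\beta(a)}\,,
\label{one}
\end{equation}
up to a polynomial of degree $2-b$. Indeed, the sum is $W$-invariant, so it has no simple poles. Its double poles come from the terms $\pm\alpha$ and agree with (\ref{two}). Fact 2 then gives (\ref{one}). Formulae of this type are known from instanton calculations \cite{IS} and from the blowup equations \cite{Kim}. Here (\ref{one}) holds for any solution with $b\geq0$.

\head{Two instantons for $SU(2)$}
In the pure theory $c=1$ and $\F_2=5/(64x^6)$. With one quark, $c^2=m^2-x^2$. With an adjoint hypermultiplet, $c=(m^2-4x^2)^2$, and we choose $q$ so that $f_1=0$. In these two cases (\ref{two}) gives, up to polynomials,
$$
\F_2=\frac{5m^2-3x^2}{64x^6}\qquad\text{and}\qquad\F_2=\frac{5m^8}{64x^6}-\frac{3m^6}{4x^4}+\frac{3m^4}{2x^2}\,.
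$$
These are the known coefficients \cite{DKM2,MNW}.

\subsection{Scope of the Result}

The theorem is a statement about the geometries defined by (S), (M) and (W). We have not derived these properties from the path integral. In rank one they are not simply weaker than the hypotheses of \cite{Flume}: we allow more general singular sets, but we take the moduli space to be the $u$-plane from the start.

We have checked existence only for pure $SU(N)$. For the other theories, the theorem says that any two constructions satisfying the three assumptions agree, and that (\ref{rec}) computes their prepotential. Massless theories are covered only as limits of massive ones, through (\ref{rat}). We have not treated product groups or half-hypermultiplets.

\begin{thebibliography}{99}
\bibitem{SW1} N. Seiberg and E. Witten, Nucl. Phys. B426 (1994) 19, hep-th/9407087.
\bibitem{SW2} N. Seiberg and E. Witten, Nucl. Phys. B431 (1994) 484, hep-th/9408099.
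\bibitem{AH} L. Alvarez-Gaum\'e and S. F. Hassan, hep-th/9701069.
\bibitem{Flume} R. Flume, M. Magro, L. O'Raifeartaigh, I. Sachs and O. Schnetz, Nucl. Phys. B494 (1997) 331, hep-th/9611123.
\bibitem{BMT} G. Bonelli, M. Matone and M. Tonin, Phys. Rev. D55 (1997) 6466, hep-th/9610026.
\bibitem{Nahm} W. Nahm, hep-th/9608121.
\bibitem{MOS} M. Magro, L. O'Raifeartaigh and I. Sachs, hep-th/9704027.
\bibitem{ALLM} P. Argyres, M. Lotito, Y. L\"u and M. Martone, arXiv:1505.04814.
\bibitem{CM} C. Closset and H. Magureanu, arXiv:2107.03509.
\bibitem{Douglas} M. R. Douglas, arXiv:2607.06379.
\bibitem{Cecotti} S. Cecotti, arXiv:2312.02536.
\bibitem{KLYT} A. Klemm, W. Lerche, S. Yankielowicz and S. Theisen, Phys. Lett. B344 (1995) 169.
\bibitem{AF} P. C. Argyres and A. E. Faraggi, Phys. Rev. Lett. 74 (1995) 3931.
\bibitem{Nek} N. Nekrasov, hep-th/0206161.
\bibitem{NO} N. Nekrasov and A. Okounkov, hep-th/0306238.
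\bibitem{NY} H. Nakajima and K. Yoshioka, Invent. Math. 162 (2005) 313, math/0306198.
\bibitem{BE} A. Braverman and P. Etingof, math/0409441.
\bibitem{EMM} J. D. Edelstein, M. Mari\~no and J. Mas, hep-th/9805172.
\bibitem{Kim} J. Kim, S.-S. Kim, K.-H. Lee, K. Lee and J. Song, arXiv:1908.11276.
\bibitem{Ransford} T. Ransford, {\it Potential Theory in the Complex Plane}, Cambridge University Press, 1995.
\bibitem{Demailly} J.-P. Demailly, {\it Complex Analytic and Differential Geometry}, Chapter I.
\bibitem{Mok} N. Mok, Proc. Sympos. Pure Math. 52, Part 2 (1991) 335.
\bibitem{ACZ} Y. Andr\'e, P. Corvaja and U. Zannier, Invent. Math. 222 (2020) 161.
\bibitem{Schmid} W. Schmid, Invent. Math. 22 (1973) 211.
\bibitem{Kodaira} K. Kodaira, Ann. of Math. 77 (1963) 563.
\bibitem{DKM4} N. Dorey, V. V. Khoze and M. P. Mattis, hep-th/9611016.
\bibitem{IS} K. Ito and N. Sasakura, Nucl. Phys. B484 (1997) 141, hep-th/9608054.
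\bibitem{DKM2} N. Dorey, V. V. Khoze and M. P. Mattis, Phys. Rev. D54 (1996) 7832, hep-th/9607202.
\bibitem{MNW} J. A. Minahan, D. Nemeschansky and N. P. Warner, hep-th/9710146.
\end{thebibliography}

\end{document}
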